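\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\rk}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dra}{\dashrightarrow}

\title{On K3 surfaces which are both cyclic covers and cyclic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Camere and Garbagnati found infinitely many families, of the largest possible dimension, of K3 surfaces which have a symplectic automorphism of order $n$ and are also birational to the quotient of a K3 surface by such an automorphism. We give a short proof of their theorem, with no distinction of cases on $n$. The lattice polarizing each family is obtained as the orthogonal complement of a single translation invariant class on an elliptic K3 surface. The argument applies to the degrees $2d$ with $d$ a multiple of $n$, whereas the original statement assumes that $d$ is a multiple of $2n$.
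\end{abstract}
\maketitle

\section{Introduction}

If a K3 surface is divided by a symplectic automorphism of finite order $n$, the minimal resolution of the quotient is a K3 surface too. A K3 surface can therefore take part in this construction in two ways, as the cover or as the quotient. Following \cite{CG}, we write $\cL_n$ for the set of the projective K3 surfaces which occur as covers, and $\cM_n$ for the set of those which occur as quotients. A surface lying in both sets is the middle term of a chain of two quotient maps, and so it produces an isogeny of degree $n^2$ between two K3 surfaces.

By \cite{N2}, \cite{GS1} and \cite{G2}, a surface belongs to $\cL_n$, respectively to $\cM_n$, exactly when its N\'eron--Severi group contains primitively a certain lattice $\Omega_n$, respectively $\MM_n$. These two lattices are not isometric, but they have the same rank $r$, and both sets are countable unions of families of dimension $19-r$. Camere and Garbagnati discovered that $\cL_n$ and $\cM_n$ have infinitely many of these families in common \cite[Theorem 3.9]{CG}. Our purpose is to give a simpler proof of this result, in the following form (see Theorem \ref{thm: main} and Corollary \ref{cor: components}).

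\medskip
{\bf Theorem }{\it Let $2\leq n\leq 8$ and let $d$ be a positive multiple of $n$. The lattice $\langle 2d\rangle\oplus\Omega_n$ has an even overlattice $L'_{d,n}$ of index $n$, containing $\Omega_n$ primitively, whose discriminant form is that of $\langle 2d\rangle\oplus\MM_n$. Any such overlattice is unique in its genus, and
$$L'_{d,n}\simeq\langle 2d\rangle\oplus\MM_n.$$
The $L'_{d,n}$-polarized K3 surfaces form a family of dimension $19-r$ contained in $\cL_n\cap\cM_n$. In particular $\cL_n$ and $\cM_n$ have infinitely many common irreducible components.}
\medskip

The proof in \cite{CG}, written for $d\equiv 0\bmod 2n$, builds $L'_{d,n}$ by gluing. It first determines the discriminant form of $\Omega_n$, starting from Nikulin's computation of the discriminant group. It then selects an isotropic subgroup and computes the form of the associated overlattice. Finally it uses a table of the invariants of $\MM_n$, and it studies the embedding in the K3 lattice separately for $n\leq 6$ and for $n=7,8$.

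Here we cut $L'_{d,n}$ out of a larger lattice. Let $S$ be an elliptic K3 surface with N\'eron--Severi group $U\oplus\MM_n$ and Mordell--Weil group $\Z/n\Z$. Let $F$ be the class of a fiber and $\Sigma$ the sum of the classes of the $n$ sections. We take the orthogonal complement in $\NS(S)$ of
$$v=\Sigma+\left(1-\frac dn\right)F.$$
It contains $\Omega_n$, because $v$ is invariant under translations. It has the discriminant form of $\langle 2d\rangle\oplus\MM_n$, because $v^2=-2d$ and $v$ has intersection number $1$ with some class. It is primitive in the K3 lattice by construction. So we need no information on the discriminant group of $\Omega_n$ and no gluing, and the table is replaced by the inequality $a+1\leq 2^a$. For infinitely many $d$ one can dispense with discriminant forms altogether (Remark \ref{rem: elementary}).

Several ingredients come from earlier work. The surface $S$ and its invariant classes were studied in \cite{vGS}, \cite{GS2}, \cite{GS3} and \cite{G1}, and they are used in \cite[Proposition 3.5]{CG} to find the discriminant form of $\Omega_n$. The passage from the genus to the isometry class by Nikulin's criterion is as in \cite{CG}. The closest precedent for our construction is \cite[Section 4.5]{CG}: there, after the main theorem and for $n=2$, the lattices $L'_{2e,2}$ are recognized as complements of invariant classes in $\NS(S)$. What we add is that such a complement can serve as the starting point, for every $n$, and that its genus is then immediate. For small $n$ the components of $\cL_n$ and $\cM_n$ have also been studied by means of explicit bases, one order at a time: see \cite{vGS}, \cite{GS1}, \cite[Section 2]{G3} for $n=2$, \cite{GP} for $n=3$ and \cite{P} for $n=4$.

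Section \ref{sec: prelim} states the general results that we quote. The theorem is proved in Section \ref{sec: intersection}, without using any result of \cite{CG}. In Section \ref{sec: involutions} we recall how it leads to towers of isogenies when $n=2$. References to \cite{CG} follow the numbering of its arXiv version.

\section{Preliminary results}\label{sec: prelim}

All surfaces are complex and projective, and root lattices are negative definite. We write $U$ for the hyperbolic plane and $\Lambda_{K3}$ for the even unimodular lattice of signature $(3,19)$.

\subsection{Lattices and polarized K3 surfaces}

For an even lattice $W$ we denote by $q_W$ the discriminant form on $W^\vee/W$, and by $l(W)$ the least number of generators of this group. The discriminant form of $\langle 2d\rangle$ is written $\left(\frac1{2d}\right)$. Two even lattices are in the same genus if and only if they have the same signature and isomorphic discriminant forms.

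\begin{theorem}\label{thm: lattices}{\rm (\cite[Corollaries 1.6.2 and 1.13.3]{N1})} Let $W$ be a non-degenerate even lattice.
\begin{itemize}
\item[(a)] If $W$ is a primitive sublattice of an even unimodular lattice, then $q_{W^\perp}\simeq -q_W$.
\item[(b)] If $W$ is indefinite, $\rk(W)\geq 3$ and $\rk(W)\geq l(W)+2$, then $W$ is unique in its genus.
\end{itemize}
\end{theorem}

Let $R$ be an even lattice of signature $(1,\rho-1)$. A K3 surface is $R$-polarized if $R$ embeds primitively in its N\'eron--Severi group, and $\cP(R)$ is the set of the isomorphism classes of these surfaces. Suppose that $R$ has a primitive embedding in $\Lambda_{K3}$. Then, by the Torelli theorem and the surjectivity of the period map, $\cP(R)$ is a non-empty union of irreducible families of dimension $20-\rho$, and the very general member of each has N\'eron--Severi group isometric to $R$ (see \cite{D}).

\subsection{Symplectic automorphisms and their quotients}

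Let $\sigma$ be a symplectic automorphism of order $n\geq 2$ of a K3 surface $X$, that is, one acting trivially on $H^{2,0}(X)$. Let $Y$ be the minimal resolution of $X/\sigma$.

\begin{definition}
The lattice $\Omega_n$ is the orthogonal complement of $H^2(X,\Z)^{\sigma^*}$ in $H^2(X,\Z)$. The lattice $K_n\subset H^2(Y,\Z)$ is spanned by the exceptional curves of $Y\to X/\sigma$, and $\MM_n$ is its primitive closure. For $d\geq1$ we set $M_{d,n}:=\langle 2d\rangle\oplus\MM_n$.
\end{definition}

\begin{theorem}\label{thm: Nikulin}{\rm (\cite[Lemma 4.2, Theorems 4.7 and 6.3, Section 5, (8.12)]{N2})}
One has $n\leq 8$ and $Y$ is a K3 surface. Up to isometry, $\Omega_n$, $K_n$ and $\MM_n$ depend only on $n$. They are negative definite of the same rank $r$, and $\Omega_n\subset\NS(X)$. Moreover $K_n$ is a direct sum of root lattices $A_{a_j}$, and $\MM_n/K_n\simeq\Z/n\Z$.
\end{theorem}

We denote by $\cL_n$ and $\cM_n$ the sets of the isomorphism classes of the surfaces $X$, respectively $Y$, which arise in this way.

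\begin{theorem}\label{thm: criteria} Let $Z$ be a K3 surface.
\begin{itemize}
\item[(a)] {\rm (\cite[Theorem 4.15]{N2})} $Z\in\cL_n$ if and only if $\Omega_n$ embeds primitively in $\NS(Z)$.
\item[(b)] {\rm (\cite[Proposition 2.3]{GS1}, \cite[Theorem 5.2]{G2})} $Z\in\cM_n$ if and only if $\MM_n$ embeds primitively in $\NS(Z)$.
\end{itemize}
\end{theorem}

Adding an ample class to $\Omega_n$ and taking the primitive closure, one sees that $\cL_n$ is the union of the sets $\cP(R)$, where $R$ has signature $(1,r)$ and contains $\Omega_n$ primitively. The irreducible families in this union are the irreducible components of $\cL_n$, and they all have dimension $19-r$. The same holds for $\cM_n$, with $\MM_n$ in place of $\Omega_n$.

\subsection{Elliptic K3 surfaces}

An elliptic fibration always comes with a zero section $O$. We denote by $F$ the class of a fiber and by $\MW$ the Mordell--Weil group. Sums of sections are always meant as sums of divisor classes. We use the following standard facts; see \cite{Mi} and \cite{SS} for the first two, and \cite{Sh} for the third.
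\begin{itemize}
\item[(E1)] A K3 surface $S$ with $\NS(S)\simeq U\oplus W$ has an elliptic fibration with $\langle F,O\rangle^\perp\simeq W$. The fiber components which miss $O$ span the sublattice $W_{\rm root}$ generated by the vectors of square $-2$ in $W$, and $\MW\simeq W/W_{\rm root}$.
\item[(E2)] On an elliptic K3 surface, distinct torsion sections are disjoint, and the translation by a section of order $n$ is a symplectic automorphism of order $n$. The sections which meet a given fiber in the same component as $O$ form a subgroup of $\MW$.
\item[(E3)] For each $2\leq n\leq 8$ there is an elliptic K3 surface with a section of order $n$.
\end{itemize}

\section{The intersection $\cL_n\cap\cM_n$}\label{sec: intersection}

In this section $n$ is fixed, with $2\leq n\leq 8$. We first describe an elliptic K3 surface whose N\'eron--Severi group contains both $\MM_n$ and $\Omega_n$. We then find $L'_{d,n}$ inside this group.

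\subsection{An auxiliary elliptic K3 surface}

The next proposition is known, see \cite[Proposition 4.3]{G1}. We include a proof which does not need the types of the singular fibers.

\begin{proposition}\label{prop: S}
There is an elliptic K3 surface $S$ with $\NS(S)=\langle F,O\rangle\oplus\MM_n$ and $\MW\simeq\Z/n\Z$.
\end{proposition}

\begin{proof}
Let $X$ be as in (E3), let $\sigma$ be the translation by a section of order $n$, and let $Y$ be the minimal resolution of $X/\sigma$. The multiples of this section are $n$ disjoint curves, permuted cyclically by $\sigma$, so $\langle\sigma\rangle$ acts freely on their union. Their common image is thus a section of the induced fibration on $Y$ which misses the exceptional curves. Together with a general fiber it spans a copy of $U$ orthogonal to $\MM_n$. Since $U$ is unimodular, $U\oplus\MM_n$ is primitive in $H^2(Y,\Z)$. Hence there is a K3 surface $S$ with $\NS(S)\simeq U\oplus\MM_n$.

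Let $\delta\in\MM_n\subset\NS(Y)$ have square $-2$. By Riemann--Roch, $\delta$ or $-\delta$ is effective. It is orthogonal to the pullback of an ample class of $X/\sigma$, so it is supported on the exceptional curves. Therefore $(\MM_n)_{\rm root}=K_n$, and (E1) gives a fibration on $S$ with $\MW\simeq\MM_n/K_n\simeq\Z/n\Z$.
\end{proof}

We fix such a surface $S$ and put $\Sigma:=\sum_{P\in\MW}P\in\NS(S)$. The sections are disjoint $(-2)$-curves, so
\begin{equation}\label{eq: numbers}
F^2=0,\qquad \Sigma\cdot F=n,\qquad \Sigma\cdot O=-2,\qquad \Sigma^2=-2n.
\end{equation}

\begin{lemma}\label{lem: classes}
{\rm (a)} The orthogonal complement of $\langle F,\Sigma\rangle$ in $\NS(S)$ is isometric to $\Omega_n$.

{\rm (b)} There is a class $C\in\NS(S)$ with $C\cdot F=0$ and $C\cdot\Sigma=1$.
\end{lemma}

\begin{proof}
(a) The translation by a generator of $\MW$ is symplectic of order $n$, and it fixes $F$ and $\Sigma$. So the copy of $\Omega_n$ which it defines lies in $\langle F,\Sigma\rangle^\perp$. Both lattices are primitive in $\NS(S)$ and have rank $r$, hence they coincide.

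(b) For $b\in\mathbb{P}^1$, let $C_b$ be the component of the fiber over $b$ which meets $O$, and let $G_b\subset\MW$ be the subgroup of the sections meeting $C_b$. Then $C_b\cdot F=0$ and $C_b\cdot\Sigma=|G_b|$, so it is enough to show that the numbers $|G_b|$ have no common prime factor. Suppose that a prime $p$ divides all of them. Since $\MW$ is cyclic, a section $P$ of order $p$ lies in every $G_b$. Then $P-O-2F$ is orthogonal to $O$ and to all the fiber components. These classes span $\NS(S)\otimes\Q$, because $\MW$ is finite. Hence $P=O+2F$, which is impossible since $P^2=-2$ and $(O+2F)^2=2$.
\end{proof}

From now on we identify $\Omega_n$ with $\langle F,\Sigma\rangle^\perp\subset\NS(S)$.

\subsection{The common components of $\cL_n$ and $\cM_n$}

\begin{lemma}\label{lem: genus}
For every $d\geq 1$ the lattice $M_{d,n}$ is unique in its genus.
\end{lemma}

\begin{proof}
By Theorem \ref{thm: Nikulin}, the order of the discriminant group of $\MM_n$ is
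$$\frac1{n^2}\prod_j(a_j+1)\leq\frac14\prod_j2^{a_j}=2^{r-2}.$$
So $r\geq2$ and $l(\MM_n)\leq r-2$. Thus $M_{d,n}$ is indefinite, of rank $r+1\geq 3$, with $l(M_{d,n})\leq r-1$, and Theorem \ref{thm: lattices}(b) applies.
\end{proof}

\begin{theorem}\label{thm: main}
Let $d$ be a positive multiple of $n$.
\begin{itemize}
\item[(a)] There is an even overlattice $L'_{d,n}$ of index $n$ of $\langle 2d\rangle\oplus\Omega_n$ which contains $\Omega_n$ primitively and has discriminant form $\left(\frac1{2d}\right)\oplus q_{\MM_n}$.
\item[(b)] Every overlattice as in {\rm (a)} is unique in its genus and isometric to $M_{d,n}$.
\item[(c)] The family $\cP(L'_{d,n})$ is non-empty, has pure dimension $19-r$, and is contained in $\cL_n\cap\cM_n$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $d=kn$, let $C$ be as in Lemma \ref{lem: classes}, and set
$$v:=\Sigma+(1-k)F,\qquad L:=\{x\in\NS(S)\ :\ x\cdot v=0\}.$$
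By \eqref{eq: numbers} we have $v^2=-2d$, $v\cdot F=n$ and $v\cdot C=1$. The lattice $L$ is primitive in $H^2(S,\Z)$ and contains $\Omega_n$ primitively. We show that it satisfies (a).

The class $h:=v+2kF$ lies in $L$, is orthogonal to $\Omega_n$ and has $h^2=2d$. Consider the homomorphism $L\to\Z$, $x\mapsto x\cdot F$. Its kernel is $\langle F,v\rangle^\perp=\Omega_n$. It maps $h$ to $n$, and it maps the element $O-(O\cdot v)C$ of $L$ to $1$. Hence $\Z h\oplus\Omega_n\simeq\langle 2d\rangle\oplus\Omega_n$ has index $n$ in $L$.

Let $T$ be the transcendental lattice of $S$, so that $L$ is the orthogonal complement of $\Z v\oplus T$ in $H^2(S,\Z)$. The sublattice $\Z v\oplus T$ is primitive. Indeed, if $x=av+\tau$ is an integral class, with $a\in\Q$ and $\tau\in T\otimes\Q$, then $a=x\cdot C$ is an integer, and so $\tau\in T$. Applying Theorem \ref{thm: lattices}(a) to $\Z v\oplus T$ and to $T$, we get
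$$q_L\simeq\left(\tfrac1{2d}\right)\oplus(-q_T)\simeq\left(\tfrac1{2d}\right)\oplus q_{\NS(S)}\simeq\left(\tfrac1{2d}\right)\oplus q_{\MM_n}.$$
This proves (a).

An overlattice as in (a) has the signature and the discriminant form of $M_{d,n}$, so (b) follows from Lemma \ref{lem: genus}.

Finally, $L'_{d,n}\simeq L$ is primitive in $H^2(S,\Z)$ and has signature $(1,r)$, so $\cP(L'_{d,n})$ is non-empty of pure dimension $19-r$. By (a) and (b), both $\Omega_n$ and $\MM_n$ embed primitively in $L'_{d,n}$. Theorem \ref{thm: criteria} gives $\cP(L'_{d,n})\subset\cL_n\cap\cM_n$.
\end{proof}

For $d\equiv0\bmod 2n$, the lattice called $L'_{d,n}$ in \cite[Definition 3.8]{CG} is defined as an overlattice with the properties in (a). So (b) and (c) apply to it, and they give all the assertions of \cite[Theorem 3.9]{CG}.

\begin{corollary}\label{cor: components}
There are infinitely many irreducible families $\mathcal{Z}\subset\cL_n\cap\cM_n$ with $\dim\mathcal{Z}=\dim\cL_n=\dim\cM_n$, each of which is an irreducible component both of $\cL_n$ and of $\cM_n$.
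\end{corollary}

\begin{proof}
For each positive multiple $d$ of $n$, choose an irreducible component $\mathcal{Z}_d$ of $\cP(L'_{d,n})$. The lattice $L'_{d,n}$ has signature $(1,r)$ and contains $\Omega_n$ and $\MM_n$ primitively, so $\mathcal{Z}_d$ is a component of $\cL_n$ and of $\cM_n$. The very general member of $\mathcal{Z}_d$ has N\'eron--Severi group $M_{d,n}$, whose discriminant determines $d$. So these families are distinct.
\end{proof}

\begin{remark}\label{rem: elementary}{\rm
Corollary \ref{cor: components} can be proved without discriminant forms and without Lemmas \ref{lem: classes}(b) and \ref{lem: genus}. The class $f:=F+O$ is primitive and isotropic in $\langle F,O\rangle\simeq U$, so $f^\perp/\Z f\simeq\MM_n$. For an integer $a\geq1$ set
$$w:=a\Sigma-\bigl(a(n-2)+1\bigr)F,\qquad d:=na\bigl(a(n-1)+1\bigr).$$
By \eqref{eq: numbers}, $w\cdot f=-1$ and $w^2=-2d$. Hence $\langle w,f\rangle$ is another copy of $U$ in $\NS(S)$, and its orthogonal complement is isometric to $f^\perp/\Z f\simeq\MM_n$. It follows that $w^\perp\simeq\langle 2d\rangle\oplus\MM_n$. On the other hand $w^\perp$ contains $\Omega_n$ primitively, since $w\in\langle F,\Sigma\rangle$. The case $a=1$ gives $d=n^2$.}
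\end{remark}

\begin{remark}{\rm
The proof in \cite{CG} also shows that the primitive embedding of $L'_{d,n}$ in $\Lambda_{K3}$ is unique up to isometry. This additional fact is not part of the statement of \cite[Theorem 3.9]{CG}. We neither use it nor reprove it.}
\end{remark}

\section{Involutions}\label{sec: involutions}

For $n=2$, Theorem \ref{thm: main} gives $L'_{2e,2}\simeq M_{2e,2}$ for every $e\geq1$. This is the isometry on which the towers of isogenies of \cite[Section 4.2]{CG} are based, and we recall their deduction for completeness. By \cite[Proposition 2.2]{vGS}, $L'_{2e,2}$ is, up to isometry, the only even overlattice of index two of $\langle 4e\rangle\oplus\Omega_2$ in which $\Omega_2$ is primitive. By \cite[Corollary 2.2]{GS1}, if $Y$ is the minimal resolution of the quotient of a K3 surface $X$ by a symplectic involution, then $\NS(X)\simeq L'_{2e,2}$ if and only if $\NS(Y)\simeq M_{e,2}$.

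\begin{corollary}{\rm (\cite[Corollaries 4.7 and 4.8]{CG})}
Let $Z$ be a K3 surface with $\NS(Z)\simeq M_{e,2}$ and let $m\geq1$. There is a rational map $X\dra Z$ of degree $2^m$ from a K3 surface with $\NS(X)\simeq M_{2^me,2}$. If $2^m$ divides $e$, there is also a rational map $Z\dra Y$ of degree $2^m$ to a K3 surface with $\NS(Y)\simeq M_{e/2^m,2}$.
\end{corollary}

\begin{proof}
By induction we may assume $m=1$. Theorem \ref{thm: criteria}(b) gives a K3 surface $X$ with a symplectic involution whose quotient is birational to $Z$, and then $\NS(X)\simeq L'_{2e,2}\simeq M_{2e,2}$. If $e$ is even, then $\NS(Z)\simeq L'_{e,2}$. So $Z$ has a symplectic involution, and the minimal resolution $Y$ of the quotient has $\NS(Y)\simeq M_{e/2,2}$.
\end{proof}

\end{document}
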